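\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{palatino}
\usepackage{indentfirst}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\setlist[enumerate]{label=(\roman*)}

\title{The Worst-Case Value of Access to Consumer Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A regulator knows the distribution of consumers' valuations and the sizes of the groups that a firm's data can tell apart, but not how the two are related. Higueras (2023) determines, for finitely many valuations, whether such data can lower consumer surplus. I determine how far they can lower it, for all group sizes and every valuation distribution with finite mean. When revenue is concave, the share of consumer surplus that the regulator can count on is at most the Herfindahl index of the group sizes, and this bound is sharp. In general, the smallest group decides whether all of the surplus is guaranteed, but deciding whether any other fixed positive share is guaranteed is coNP-hard.
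\end{abstract}

\section{Introduction}
\noindent A regulator who reviews a firm's use of personal data can count how many consumers fall into each category that the data record. It is much harder for her to learn what those categories reveal about willingness to pay. What can she promise consumers on the basis of the counts alone?

\citet{higueras} gives a model of this problem. A monopolist observes a \emph{covariate}, which attaches one of $n$ labels to each consumer, and sets one price per label. The regulator knows the distribution of valuations and the vector $f$ of label shares. She values the covariate at $W(f)$, the lowest consumer surplus compatible with both. This value never exceeds $u^*$, the consumer surplus under uniform pricing. The main theorem of that paper says that, with finitely many valuations, $W(f)=u^*$ exactly when every share exceeds an explicit threshold.

That theorem gives no value for a covariate that fails the test, and failure is the usual case. I show that no nontrivial covariate passes unless at least half of the buyers have a valuation exactly equal to the uniform price. With a continuous demand curve, every nontrivial covariate fails. A regulator who wants to permit any use of data must then know how large the loss can be.

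My main result, Theorem~\ref{thm:main}, answers this question for every covariate and every valuation distribution with finite mean. It describes all the prices, quantities and levels of consumer surplus that can arise with given label shares. In particular, it expresses $W(f)$ as the infimum of an explicit function of $2n$ numbers. Theorem~\ref{thm:threshold} then extends the threshold rule to all such distributions and to every positive welfare weight on consumers.

Theorem~\ref{thm:concave} goes further when aggregate revenue is concave in the price. The worst case then leaves the monopolist's profit unchanged, lowers no price, and sells to consecutive intervals of valuations. Theorem~\ref{thm:bounds} uses this structure to prove the sharp bound
\[
W(f)\le \Big(\sum_s f_s^2\Big)u^*,
\]
together with a sharp lower bound when demand is also convex. In these markets a good guarantee requires one large group, and equal groups offer little protection. With linear demand, a split into two halves guarantees only $2/9$ of $u^*$, whereas a split that isolates one percent of consumers guarantees about $74$ percent.

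One might hope for a test as simple as the threshold at every target. Theorem~\ref{thm:hard} rules this out unless $\mathrm{P}=\mathrm{NP}$: for each rational $\theta\in(0,1)$, deciding whether $W(f)\ge\theta u^*$ is strongly coNP-hard. Finally, I treat a firm that also uses the data to choose which product to offer, a direction proposed by \citet{higueras}. Theorem~\ref{thm:main} extends to that setting, but the threshold rule fails.

Section~\ref{sec:lit} discusses earlier work. Section~\ref{sec:model} sets up the model, Section~\ref{sec:results} contains the results, Section~\ref{sec:ext} gives two extensions, and Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

\subsection{Related Literature}\label{sec:lit}
\noindent The model and the criterion are those of \citet{higueras}, and the sufficiency argument in Theorem~\ref{thm:threshold} is essentially that paper's. \citet{bbm} characterize the surplus pairs attainable when segments are unrestricted. The segmentations in Lemma~\ref{lem:stair} are counterparts, for fixed segment sizes, of their output-minimizing segmentations, in which only the highest valuations buy. \citet{nahata} observed that discrimination can raise all prices.

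The closest work to Theorem~\ref{thm:main} is \citet{tv}. They take prices and quantities as observed, bound segment demands by iso-revenue curves, as I do, and obtain a sharp interval for the change in consumer surplus. Their analyst knows neither the aggregate demand curve nor the segment sizes, whereas both are constraints here. \citet{doval} characterize by support functions the action distributions that are consistent with a prior in a general decision problem, with closed forms in several classes of problems. I use the structure of pricing to track quantities and consumer surplus as well. \citet{dkq} limit the number of segments, leave their sizes free, and maximize revenue or welfare. \citet{tekdir} lets the market itself be unknown.

Two tools are borrowed: the marriage theorem for random sets \citep{artstein} and the core of a convex game \citep{shapley}. For $n=1$, the lower bound in Theorem~\ref{thm:bounds} is the known inequality that, under convex demand, consumer surplus is at least half of monopoly profit; see \citet{ar}.

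\section{Model}\label{sec:model}
\noindent A monopolist (he) with zero costs faces a unit mass of consumers with unit demand. The \emph{market} is a distribution $\mu$ of valuations on $(0,\infty)$ with finite mean. Demand, revenue and inverse demand are
\[
D(v)=\mu([v,\infty)),\qquad R(v)=vD(v),\qquad P(y)=\sup\{v>0: D(v)\ge y\},
\]
with $\sup\emptyset=0$. For $v>0$ and $y\in(0,1]$, we have $v\le P(y)$ if and only if $y\le D(v)$. Both $D$ and $P$ are nonincreasing and left-continuous. I index consumers by a uniformly distributed \emph{rank} $y$, where rank $y$ has valuation $P(y)$.

Revenue is upper semicontinuous and vanishes at $0$ and $\infty$, so it has a highest maximizer $p^*$. Write $Q^*=D(p^*)$, $\pi^*=p^*Q^*$ and $u^*=\int_{p^*}^\infty D(v)\,dv$, and note that $P(Q^*)=p^*$. I assume $u^*>0$.

\subsection{Data}
\noindent A \emph{covariate} is a vector $f=(f_1,\dots,f_n)$ of positive label shares that sum to one. It is \emph{nontrivial} if $n\ge2$. A \emph{segmentation} is a decomposition $\mu=\sum_s\sigma_s$ into nonnegative measures, where $\sigma_s$ has mass $f_s$. Let $D_s(v)=\sigma_s([v,\infty))$. For a set $A$ of labels, write $f(A)=\sum_{s\in A}f_s$, and similarly for other vectors.

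\subsection{Value of Data}
\noindent The monopolist knows the segmentation and charges label $s$ a price $p_s$ that maximizes $vD_s(v)$. He sells $q_s=D_s(p_s)$ and earns $\pi_s=p_sq_s>0$. Consumer surplus is $u=\sum_s\int_{p_s}^\infty D_s(v)\,dv$. A triple $(p,q,u)$ generated by some segmentation and some optimal prices is an \emph{outcome} of $f$.

\subsection{Regulation}
\noindent The regulator (she) knows only $\mu$ and $f$. She values $f$ at
\[
W(f)=\inf\{u:(p,q,u)\text{ is an outcome of }f\}.
\]
A higher price lowers consumer surplus, so $W(f)$ is unchanged if the monopolist always picks the highest optimal price, as in \citet{higueras}. The segmentation $\sigma_s=f_s\mu$ shows that $W(f)\le u^*$.

The results use the monopoly profit from the mass $m$ of consumers with the lowest valuations,
\[
\rho(m)=\sup_{v>0}\,v\,[D(v)-1+m],\qquad m\in[0,1].
\]
This function is convex, continuous and strictly increasing, with $\rho(0)=0$ and $\rho(1)=\pi^*$.

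\section{Results}\label{sec:results}
\noindent Fix prices $p_s>0$ and quantities $q_s\in(0,f_s]$. Let $\pi_s=p_sq_s$, $Q=\sum_sq_s$ and $c_s(v)=\min\{f_s,\pi_s/v\}$. For $0<a\le b$, define
\begin{gather*}
M(b)=\sum_s\min\{q_s,\pi_s/b\},\qquad N(b)=\sum_s(c_s(b)-q_s)^+,\\
\Gamma(a,b)=D(a)-D(b)-\sum_{s:\,p_s\ge a}(q_s-\pi_s/b)^+.
\end{gather*}
If the prices are to be optimal, at most $M(b)$ buyers and $N(b)$ non-buyers can have valuations of $b$ or more, and at most $\Gamma(a,b)$ non-buyers can have valuations in $[a,b)$. Put
\[
\overline E(v)=\inf_{0<a\le v\le b}\{\Gamma(a,b)+N(b)\},\qquad
\underline E(v)=\sup_{b\ge v}\,(D(b)-M(b))^+ .
\]
For a function $E$, write $u(E)=\int_0^\infty(D(v)-E(v))\,dv-\sum_s\pi_s$.

\begin{theorem}\label{thm:main}
For every market and every covariate $f$, the triple $(p,q,u)$ is an outcome if and only if
\begin{align}
\pi(A)&\ge\rho(f(A))\quad\text{for every set $A$ of labels},\label{eq:core}\\
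\Gamma(a,b)&\ge0\quad\text{for all }0<a\le b,\label{eq:hall}
\end{align}
and $u(\overline E)\le u\le u(\underline E)$. In particular,
\[
W(f)=\inf\big\{u(\overline E): (p,q)\text{ satisfies \eqref{eq:core} and \eqref{eq:hall}}\big\}.
\]
\end{theorem}

Expanding each minimum shows that \eqref{eq:core} is equivalent to
\begin{equation}\label{eq:core2}
R(v)\le\sum_s\min\{vf_s,\pi_s\}\quad\text{for all }v>0,\qquad\text{that is,}\quad D\le\sum_sc_s.
\end{equation}

\begin{proof}[Only if direction of Theorem~\ref{thm:main}]
Take an outcome. Its \emph{exclusion curve} $E(v)$ is the mass of consumers who have a valuation of at least $v$ and do not buy. Consumer surplus is the total valuation of the buyers minus their payments, so $u=u(E)$.

Optimality of $p_s$ gives $D_s\le c_s$, and summing over labels gives \eqref{eq:core2}. Label $s$ has $(D_s(v)-q_s)^+$ non-buyers with valuation at least $v$, and there are $Q$ buyers in all. Hence
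\begin{equation}\label{eq:E1}
(D(v)-Q)^+\le E(v)\le N(v)\quad\text{for all }v>0.
\end{equation}
If $p_s\ge a$, label $s$ has $(q_s-D_s(b))^+\ge(q_s-\pi_s/b)^+$ buyers with valuations in $[a,b)$. Hence
\begin{equation}\label{eq:E2}
0\le E(a)-E(b)\le\Gamma(a,b)\quad\text{for all }0<a\le b,
\end{equation}
which implies \eqref{eq:hall}. For $a\le v\le b$ we obtain $E(v)\le E(a)\le\Gamma(a,b)+N(b)$. Also $E(v)\ge E(b)\ge D(b)-M(b)$, because label $s$ has $\min\{q_s,D_s(b)\}$ buyers with valuation at least $b$. Thus $\underline E\le E\le\overline E$.
\end{proof}

The converse is proved in Appendix~\ref{app:main}. The key point is that a single segmentation attains the bound $\overline E(v)$ at every $v$ simultaneously, and the same is true of $\underline E$.

Condition \eqref{eq:core} says that each set of labels earns at least what it would earn if it were pooled and held the lowest valuations. The profit vectors that satisfy it and sum to $\pi^*$ form the core of the convex game $A\mapsto\rho(f(A))$:
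\[
\mathcal C(f)=\Big\{\pi:\ \textstyle\sum_s\pi_s=\pi^*,\ \ \pi(A)\ge\rho(f(A))\text{ for all }A\Big\}.
\]
By convexity of $\rho$, the core contains $\pi^*f$. Given $\pi\in\mathcal C(f)$ and a numbering of the labels, set $Q_0=0$ and
\begin{equation}\label{eq:stair}
Q_s=\min\{y>Q_{s-1}:(y-Q_{s-1})P(y)\ge\pi_s\}.
\end{equation}
I call this sequence the \emph{staircase} of $\pi$. The next lemma is also proved in Appendix~\ref{app:main}.

\begin{lemma}\label{lem:stair}
The staircase is well defined and $Q_n\le Q^*$. There is a segmentation in which label $s$ has highest optimal price $P(Q_s)\ge p^*$, earns $\pi_s$, and sells to the ranks in $(Q_{s-1},Q_s]$. Its consumer surplus is $\int_0^{Q_n}P(y)\,dy-\pi^*$.
\end{lemma}

\subsection{Minimum Group Size}
\noindent For $\alpha\in(0,1]$, let $W_\alpha(f)$ be the infimum of $\alpha u+(1-\alpha)\sum_s\pi_s$ over the outcomes of $f$. Let $r=\sup_{v>p^*}R(v)$ and
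\[
\underline\lambda=\inf_{0<v\le p^*}\Big\{\frac rv+1-D(v)\Big\}.
\]
The expression in braces is at most one at $v=p^*$ and at least one for $v>p^*$. Therefore $\rho(m)\le r$ if and only if $m\le\underline\lambda$, and so $\rho(\underline\lambda)=r$.

\begin{theorem}\label{thm:threshold}
Take any market, any $\alpha\in(0,1]$ and any nontrivial $f$, and let $m=\min_sf_s$. Then $W_\alpha(f)=\alpha u^*+(1-\alpha)\pi^*$ if and only if $R(v)<\rho(m)$ for all $v>p^*$. This condition reads $m>\underline\lambda$ when the supremum $r$ is attained, and $m\ge\underline\lambda$ otherwise.
\end{theorem}

\begin{proof}
Suppose the condition holds. By \eqref{eq:core} every label earns at least $\rho(m)$, so no label is charged more than $p^*$. Consumer surplus is then at least $u^*$, profit is at least $\pi^*$, and $\sigma_s=f_s\mu$ attains both bounds.

Suppose instead that $f_1=m$ and $R(v)\ge\rho(m)$ for some $v>p^*$. Let $\pi_1=\rho(m)$, and let $\pi_s=f_s(\pi^*-\rho(m))/(1-m)\ge f_s\pi^*$ for $s>1$. If $1\notin A$, then $\pi(A)\ge f(A)\pi^*\ge\rho(f(A))$. If $1\in A$, then $(f(A),\pi(A))$ lies on the chord of $\rho$ between $m$ and $1$. So $\pi\in\mathcal C(f)$. Its staircase has $Q_1\le D(v)$, and hence $P(Q_1)\ge v>p^*$. It follows that $Q_n=\sum_s\pi_s/P(Q_s)<Q^*$. By Lemma~\ref{lem:stair}, profit is $\pi^*$ and consumer surplus is below $u^*$. The last sentence of the theorem follows from $\rho(\underline\lambda)=r$.
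\end{proof}

With finitely many valuations $r$ is attained, and we recover the result of \citet{higueras}, which covers $\alpha\ge1/2$. The general form shows how demanding the rule is.

\begin{corollary}\label{cor:atom}
If $W(f)=u^*$ for some nontrivial $f$, then $\mu(\{p^*\})\ge Q^*/2$.
\end{corollary}

Indeed, $p^*(Q^*-\mu(\{p^*\}))\le r\le\rho(m)\le\rho(1/2)\le p^*Q^*/2$.

\subsection{Concave Revenue}
\noindent Say that \emph{revenue is concave} if the support of $\mu$ has a maximum $\bar v$ and $R$ is concave on $(0,\bar v]$. This restricts only the aggregate market; the segments remain arbitrary. Such a market has no atom at $p^*$, so every nontrivial covariate has $W(f)<u^*$. The next two theorems are proved in Appendix~\ref{app:concave}.

\begin{theorem}\label{thm:concave}
Suppose revenue is concave, and number the labels so that $f_1\ge\dots\ge f_n$. Then
\[
W(f)=\int_0^{Q(f)}P(y)\,dy-\pi^*,\qquad
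Q(f)=\min\{Q_n:\ \pi\in\mathcal C(f),\ \pi_1\ge\dots\ge\pi_n\},
\]
where $Q_n$ is given by \eqref{eq:stair}. A minimizing staircase has the lowest consumer surplus, the lowest profit and the lowest output among all outcomes of $f$.
\end{theorem}

In particular, $W_\alpha(f)=\alpha W(f)+(1-\alpha)\pi^*$, so the ranking of covariates does not depend on $\alpha$. If uniform pricing serves everyone, then $\rho(m)=m\pi^*$ and the core is the single point $\pi^*f$. In that case one pass through \eqref{eq:stair} gives $W(f)$.

Let $H(f)=\sum_sf_s^2$ be the Herfindahl index of the label shares.

\begin{theorem}\label{thm:bounds}
Suppose revenue is concave.
\begin{enumerate}
\item Every covariate satisfies $W(f)\le H(f)\,u^*$. For each $f$, the factor $H(f)$ is the smallest one that is valid in all such markets.
\item If $D$ is also convex on $(0,\infty)$, every covariate with $n$ labels satisfies
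\[
W(f)\ge\frac{\pi^*}{\big(\sqrt{2n}+\sqrt{n-1}\big)^2}.
\]
Equality holds when $D(v)=(1-v)^+$ and the shares are equal.
\end{enumerate}
\end{theorem}

Since $H(f)\le\max_sf_s$, guaranteeing a fraction $\theta$ of $u^*$ requires a label that holds a fraction $\theta$ of the consumers. The theorem also evaluates minimum-size rules. A rule that requires all shares to be at least $\lambda$ allows at most $n=\lfloor1/\lambda\rfloor$ labels, and it allows $n$ equal ones.

\begin{corollary}\label{cor:rule}
Suppose revenue is concave, and let $n=\lfloor1/\lambda\rfloor$ for $\lambda\in(0,1]$. The guarantee $\inf\{W(f):\min_sf_s\ge\lambda\}$ is at most $u^*/n$. With $D(v)=(1-v)^+$, it equals $2u^*/(\sqrt{2n}+\sqrt{n-1})^2$.
\end{corollary}

\begin{example}
Let valuations be uniform on $(0,1]$, so that $\pi^*=1/4$, $u^*=1/8$ and $\rho(m)=m^2/4$. Take two labels with $f_1\ge f_2$, and put $z=2\sqrt{\pi_2}$. The constraints in Theorem~\ref{thm:concave} become $f_2\le z\le\min\{\sqrt{1-f_1^2},1/\sqrt2\}$, and \eqref{eq:stair} gives
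\[
Q_1=\frac{1-z}2,\qquad Q_2=\frac{3-z-\sqrt{(1-z)(1+3z)}}4 .
\]
The second expression is convex in $z$ and is minimized at $z=2/3$. So $W(f)=Q_2-Q_2^2/2-1/4$, evaluated at $z=\min\{2/3,\sqrt{1-f_1^2}\}$.

For every $f_1\le\sqrt5/3\approx0.745$, the worst-case prices are $5/6$ and $2/3$, and $W(f)=\frac29u^*$. Beyond that point the guarantee rises as the smaller group shrinks. It is about $0.34u^*$ at $f_2=0.1$ and about $0.74u^*$ at $f_2=0.01$.
\end{example}

\subsection{Complexity}
\noindent Consider markets with $K$ valuations, the highest being $\bar v$, and suppose all inputs are rational. Theorem~\ref{thm:threshold} decides in polynomial time whether $W(f)\ge u^*$. No lower positive target has this property unless $\mathrm{P}=\mathrm{NP}$. The proof is in Appendix~\ref{app:hard}.

\begin{theorem}\label{thm:hard}
\leavevmode
\begin{enumerate}
\item For each rational $\theta\in(0,1)$, deciding whether $W(f)\ge\theta u^*$ is strongly coNP-hard. Deciding whether $W(f)=0$ is strongly NP-hard.
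\item For $\varepsilon\in(0,1)$, the value $W(f)$ can be computed to within $\varepsilon\bar v$ by solving $K^{O(1/\varepsilon)}$ linear programs of polynomial size. Unless $\mathrm{P}=\mathrm{NP}$, this accuracy cannot be reached in time polynomial in the input size and $1/\varepsilon$.
\end{enumerate}
\end{theorem}

\section{Extensions}\label{sec:ext}
\subsection{Several Products}
\noindent Suppose the monopolist has finitely many products, all costless, and offers each label one product at one price. Data then guide recommendations as well as prices, as in \citet{ichihashi}. The regulator knows $f$ and the market $\mu_j$ for each product $j$, but nothing else about the joint distribution. Ties are resolved against consumers. As before, $u^*$ is consumer surplus without data, and $W(f)\le u^*$.

Fix offers, quantities and the resulting profits $\pi_s$. For product $j$, define $\Gamma_j$, $\overline E_j$ and $\underline E_j$ from its demand $D^j$ as in Section~\ref{sec:results}. In doing so, give each label that is offered another product the values $q_s=0$ and $p_s=\infty$, but keep its $\pi_s$.

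\begin{proposition}\label{prop:multi}
The offers and quantities arise from optimal behavior if and only if \eqref{eq:core} and \eqref{eq:hall} hold for every product. The attainable levels of consumer surplus then form the interval with endpoints
\[
\sum_j\int_0^\infty(D^j-\overline E_j)\,dv-\sum_s\pi_s\qquad\text{and}\qquad\sum_j\int_0^\infty(D^j-\underline E_j)\,dv-\sum_s\pi_s .
\]
\end{proposition}

\begin{proof}
Any collection of segmentations, one for each product, is feasible: make the valuations independent given the label. The offer to label $s$ is optimal exactly when it sells $q_s$ and the label's demand for every product is at most $c_s$. The problem therefore separates by product. The proof of Theorem~\ref{thm:main} applies to each product, since it uses $\pi_s=p_sq_s$ only for labels with $q_s>0$.
\end{proof}

\begin{proposition}\label{prop:fail}
There is a market with three products in which $W(\frac25,\frac35)=u^*>0$ and $W(\frac12,\frac12)=0$. Hence no minimum-size rule describes the worst-case optimal covariates.
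\end{proposition}

\begin{proof}
Product 0 is worth $2$ to a mass $1/200$ of consumers and $1$ to the rest. Each of products 1 and 2 is worth $\frac12,\frac32,10,11$ to masses $\frac{13}{30},\frac12,\frac1{30},\frac1{30}$. Without data, the monopolist sells product 0 at price 1, and $u^*=1/200$.

With equal shares, let label $j\in\{1,2\}$ hold all the consumers who value product $j$ at $\frac32$. Offering product $j$ at $\frac32$ earns $\frac34$, while offering another product earns at most $\frac23$. Consumer surplus is zero.

With shares $(\frac25,\frac35)$, suppose some outcome has $u<1/200$. Product 0 earns at least $\frac25$ from either label. So the only possible offers are product 0 at price 1, and products 1 or 2 at price $\frac32$ or $10$. Price $10$ needs at least $1/25$ buyers, of whom at least $1/150$ have valuation $11$. This contradicts $u<1/200$. Offering product 0 to both labels gives $u=1/200$. So some label is offered a product $j\ne0$ at $\frac32$.

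That label holds fewer than $1/1700$ consumers who value $j$ at $10$ or more. The other label therefore earns at least $10(\frac1{15}-\frac1{1700})>\frac35$. It must then be offered product 1 or 2 at $\frac32$, and it must be the larger label. Exchanging the roles of the two labels shows that each is the larger one, a contradiction.
\end{proof}

\subsection{Several Possible Markets}
\noindent Return to one product, and suppose the regulator knows only that the market lies in a set $\mathcal X$. Her maxmin value is $\inf_{\mu\in\mathcal X}u^*_\mu$. A covariate attains it exactly when $W_\mu(f)$ is at least this number for every $\mu\in\mathcal X$. She thus needs the values of $W_\mu$ below $u^*_\mu$, which Theorem~\ref{thm:main} supplies.

Corollary 4 of \citet{higueras} states that maxmin optimality requires every share to exceed $\sup_{\mu\in\mathcal X}\underline\lambda_\mu$. That condition is sufficient, but it is not necessary. Let the valuations be $1$ and $2$, with a share of high valuations equal to either $0.01$ or $0.45$. The thresholds are $0.02$ and $0.9$. Take $f=(0.05,0.95)$. In the first market, $W(f)=u^*=0.01$. In the second, the large label is charged $1$ and holds at least $0.4$ high-valuation consumers, so $W(f)\ge0.4$. Hence $f$ is maxmin optimal although $0.05<0.9$.

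\section{Conclusion}\label{sec:concl}
\noindent Label shares and the aggregate demand curve determine an exact guarantee for consumers. The smallest share matters when the regulator tolerates no loss, but with continuous demand that standard forbids all data. Once she tolerates some loss, the whole vector of shares matters, and with concave revenue its Herfindahl index limits what she can promise.

One question remains open: whether part (ii) of Theorem~\ref{thm:bounds} holds for every convex demand, without concave revenue. In that generality I can prove only $W(f)\ge\pi^*/(8n)$, which has the same order in $n$ but a smaller constant (Lemma~\ref{lem:convex}).

\appendix
\section{Proofs of Theorem~\ref{thm:main} and Lemma~\ref{lem:stair}}\label{app:main}
\subsection{Outline of the Proof}
\noindent Step 1 shows that every function satisfying \eqref{eq:E1} and \eqref{eq:E2} is an exclusion curve. Step 2 shows that $\overline E$ and $\underline E$ satisfy these conditions. Step 3 treats the staircase.

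I use the following theorem of \citet{artstein}. Let $I$ be a random nonempty compact subset of $\mathbb R$, and let $\beta$ be a distribution on $\mathbb R$. Then $I$ can be coupled with a random variable $v\sim\beta$ so that $v\in I$ almost surely if and only if $\Pr(I\subseteq G)\le\beta(G)$ for every open set $G$. When $I$ is an interval, it suffices that $\Pr(I\subseteq[a,b])\le\beta([a,b])$ for all $a\le b$. This is because $G$ is a countable disjoint union of open intervals, each of which is an increasing union of compact intervals.

\subsection{Step 1}
\begin{lemma}\label{lem:E}
Every function $E$ that satisfies \eqref{eq:E1} and \eqref{eq:E2} is the exclusion curve of an outcome with prices $p$ and quantities $q$.
\end{lemma}

\begin{proof}
By \eqref{eq:E2}, both $E$ and $D-E$ are nonincreasing, and their increments are bounded by those of $D$. So they are left-continuous. By \eqref{eq:E1}, $E(\infty)=0$ and $E(0+)=1-Q$. Thus $E$ and $D-E$ are the tail functions of measures $\nu$ and $\beta$, with masses $1-Q$ and $Q$, and $\nu+\beta=\mu$.

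Represent label $s$ by the \emph{slots} $t\in(0,f_s]$, with Lebesgue measure. A slot $t\le q_s$ is a \emph{buyer slot} and accepts valuations in $[p_s,\pi_s/t]$. A slot $t>q_s$ is a \emph{non-buyer slot} and accepts valuations in $[0,\pi_s/t]$, all of which are below $p_s$.

The buyer slots whose intervals lie in $[a,b]$ have mass $\sum_{s:p_s\ge a}(q_s-\pi_s/b)^+$. By \eqref{eq:E2}, this is at most $\beta([a,b))$. Artstein's theorem, after normalizing by $Q$, matches $\beta$ to the buyer slots. The upper endpoints of the non-buyer slots have total mass $1-Q$ and tail function $N\ge E$. Matching in order of size therefore assigns $\nu$ to the non-buyer slots.

Let $\sigma_s$ be the measure of the valuations matched to label $s$. It has mass $f_s$, and $D_s(p_s)=q_s$. The slots of label $s$ with upper endpoint at least $v$ have mass $c_s(v)$, so $D_s\le c_s$. Hence $p_s$ is optimal, and the non-buyers have distribution $\nu$.
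\end{proof}

\subsection{Step 2}
\begin{proof}[If direction of Theorem~\ref{thm:main}]
Assume \eqref{eq:core} and \eqref{eq:hall}. Conditions \eqref{eq:E1} and \eqref{eq:E2} are preserved by convex combinations, and $u(E)$ is affine in $E$. By Lemma~\ref{lem:E}, it suffices to verify them for $\overline E$ and $\underline E$. Both functions are nonnegative.

\emph{The curve $\overline E$.} Since $\Gamma(v,v)=0$, we have $\overline E\le N$. For $a\le v\le b$,
\[
\Gamma(a,b)+N(b)=D(a)-D(b)+\sum_{s:\,p_s\ge a}(c_s(b)-q_s)\ge D(a)-Q\ge D(v)-Q .
\]
The first inequality uses \eqref{eq:core2} and the fact that $c_s(b)<q_s$ when $p_s<a$. This proves \eqref{eq:E1}.

To see that $\overline E$ is nonincreasing, let $v<v'$ and $a\le v\le b$. If $b\ge v'$, the pair $(a,b)$ is admissible for $v'$. If $b<v'$, then $\overline E(v')\le N(v')\le N(b)$. In either case $\overline E(v')\le\Gamma(a,b)+N(b)$, so $\overline E(v')\le\overline E(v)$.

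Now let $a\le b$ and $a'\le b\le b'$. I claim that
\[
\overline E(a)\le\Gamma(a,b)+\Gamma(a',b')+N(b').
\]
If $a'\le a$, this holds because $(a',b')$ is admissible for $a$. If $a<a'$, note that
\[
\Gamma(a,w)-\Gamma(a',w)=D(a)-D(a')-\sum_{s:\,a\le p_s<a'}(q_s-\pi_s/w)^+
\]
is nonincreasing in $w\ge a'$. Hence $\Gamma(a,b')-\Gamma(a',b')\le\Gamma(a,b)-\Gamma(a',b)\le\Gamma(a,b)$, and the claim follows by using the pair $(a,b')$. Taking the infimum over $(a',b')$ gives $\overline E(a)\le\Gamma(a,b)+\overline E(b)$, which completes \eqref{eq:E2}.

\emph{The curve $\underline E$.} It is nonincreasing, and $\underline E\ge D-Q$ because $M\le Q$. Since $M+N=\sum_sc_s$, condition \eqref{eq:core2} gives $D(b)-M(b)\le N(b)\le N(v)$ for $b\ge v$. This proves \eqref{eq:E1}.

For $a\le w\le b$, we have $M(w)-M(b)=\sum_s[(q_s-\pi_s/b)^+-(q_s-\pi_s/w)^+]$, and every term is nonnegative. Keeping only the terms with $p_s\ge a$ gives
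\[
[D(w)-M(w)]-[D(b)-M(b)]\le\Gamma(a,b)-\Gamma(a,w)\le\Gamma(a,b).
\]
Hence $\underline E(a)\le\underline E(b)+\Gamma(a,b)$, which completes \eqref{eq:E2}.
\end{proof}

\subsection{Step 3}
\begin{proof}[Proof of Lemma~\ref{lem:stair}]
A core vector satisfies $\pi_s\ge\rho(f_s)>0$. It also satisfies $\pi^*-\pi_s\ge\rho(1-f_s)\ge p^*(Q^*-f_s)$, so $\pi_s\le p^*f_s$.

Suppose inductively that $Q_{s-1}\le\sum_{i<s}\pi_i/p^*$. Then $y=Q_{s-1}+\pi_s/p^*$ is at most $Q^*$, so $P(y)\ge p^*$ and $y$ satisfies the inequality in \eqref{eq:stair}. The function $(y-Q_{s-1})P(y)$ is upper semicontinuous and left-continuous. It tends to zero as $y\downarrow Q_{s-1}$; for $s=1$ this uses the finite mean. So the minimum in \eqref{eq:stair} exists and is attained with equality. With $p_s=P(Q_s)$ and $q_s=Q_s-Q_{s-1}$, we obtain
\begin{equation}\label{eq:qbound}
p_sq_s=\pi_s,\qquad p_s\ge p^*,\qquad q_s\le\pi_s/p^*\le f_s,
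\end{equation}
which continues the induction.

Give label $s$ the ranks in $(Q_{s-1},Q_s]$. The remaining ranks have tail function $(D-Q_n)^+$, which is at most $N$ by \eqref{eq:core2}. Assign them to the non-buyer slots as in Lemma~\ref{lem:E}. Then $D_s(p_s)=q_s$, and $D_s(v)\le c_s(v)$ for $v\le p_s$. For $v>p_s$, the rank $y=D(v)$ is below $Q_s$, and $D_s(v)=(y-Q_{s-1})^+$. If this is positive, minimality of $Q_s$ gives $vD_s(v)\le(y-Q_{s-1})P(y)<\pi_s$. So $p_s$ is the highest optimal price. The buyers are the ranks up to $Q_n$, and they pay $\pi^*$ in total.
\end{proof}

\section{Proofs of Theorems~\ref{thm:concave} and~\ref{thm:bounds}}\label{app:concave}
\subsection{Notation}
\noindent Suppose revenue is concave. Let $\phi=1/P$ wherever $P>0$, and set $\phi(0)=1/\bar v$. The function $z\mapsto D(1/z)=zR(1/z)$ is concave on $[1/\bar v,\infty)$, being a perspective of $R$. Since $\phi(y)\le z$ if and only if $y\le D(1/z)$, the function $\phi$ is convex. It is also continuous and nondecreasing. So its chord slope $\ell(y,b)=(\phi(b)-\phi(y))/(b-y)$ is nonnegative and nondecreasing in both arguments.

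Selling to the ranks in $(a,b]$ at price $P(b)$ earns $\tau=(b-a)P(b)$ and leaves consumers the surplus $e(a,b)=\int_a^b(P(y)-P(b))\,dy$. Let $\chi(z)=z/(1-z)$ and $y=ta+(1-t)b$. Then $P(y)/P(b)-1=\chi\big(P(b)[\phi(b)-\phi(y)]\big)$, and so
\begin{equation}\label{eq:block}
e(a,b)=\tau\int_0^1\chi\big(t\,\tau\,\ell(ta+(1-t)b,\,b)\big)\,dt .
\end{equation}
Consequently, if one interval of ranks has weakly smaller endpoints and weakly smaller profit than another, it leaves weakly less surplus.

\subsection{The Worst Case}
\begin{proof}[Proof of Theorem~\ref{thm:concave}]
\emph{Reduction to a staircase.} Take any outcome, and renumber the labels so that $p_1\ge\dots\ge p_n$. Let $b_s=D(p_s)$ and $y_s=q_1+\dots+q_s$, so that $y_s\le b_s$. We have $P(b_s)=p_s$, since otherwise the price could be raised without losing a sale. The buyers with label $s$ are a mass $q_s$ of the top $b_s$ consumers, so their surplus is at least $e(b_s-q_s,b_s)$.

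Since $\sum_s\pi_s\ge\pi^*$, we can choose $w$ so that the numbers $\pi'_s=\min\{\pi_s,wf_s\}$ sum to $\pi^*$. For $v\le w$, replacing $\pi$ by $\pi'$ leaves the right side of \eqref{eq:core2} unchanged. For $v>w$, that side becomes $\pi^*$. So $\pi'\in\mathcal C(f)$.

The staircase of $\pi'$ satisfies $Q_s\le y_s$. Indeed, $Q_{s-1}\le y_{s-1}$ implies $(y_s-Q_{s-1})P(y_s)\ge q_sp_s\ge\pi'_s$. Thus $Q_s\le b_s$, $Q_{s-1}\le b_s-q_s$ and $\pi'_s\le\pi_s$. By \eqref{eq:block}, $e(Q_{s-1},Q_s)\le e(b_s-q_s,b_s)$. The staircase therefore has weakly lower consumer surplus, profit and output than the given outcome. Its consumer surplus is increasing in $Q_n$, so it remains to minimize $Q_n$ over staircases.

\emph{Sorting.} Suppose a staircase has $\pi_s<\pi_{s+1}$. Put $\kappa=\pi_s/\pi_{s+1}$ and
\[
Y=Q_{s+1}-\pi_s\phi(Q_{s+1})=\kappa Q_s+(1-\kappa)Q_{s+1}.
\]
Convexity of $\phi$ gives
\[
\pi_{s+1}\phi(Y)\le\pi_s\phi(Q_s)+(\pi_{s+1}-\pi_s)\phi(Q_{s+1})=Y-Q_{s-1}.
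\]
If the two labels exchange places, the first of the two steps therefore ends at or before $Y$. By the definition of $Y$, the second ends at or before $Q_{s+1}$. Each step in \eqref{eq:stair} ends weakly earlier when it starts earlier, so $Q_n$ does not rise. We may thus take the profits in decreasing order.

The staircase depends only on the sequence of profits. Reassign the profits so that larger labels receive larger profits. Because $\min\{vf_s,\pi_s\}$ is supermodular in $(f_s,\pi_s)$, this preserves \eqref{eq:core2}.

\emph{Attainment.} Consider the pairs $(\pi,y)$ such that $\pi\in\mathcal C(f)$ is decreasing, $0=y_0\le\dots\le y_n\le Q^*$, and $y_s-y_{s-1}\ge\pi_s\phi(y_s)$ for all $s$. They form a compact set that contains all the staircases in the theorem. For each pair, the staircase of $\pi$ has $Q_n\le y_n$. So the minimum exists, and Lemma~\ref{lem:stair} completes the proof.
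\end{proof}

\subsection{The Upper Bound}
\noindent Let $f_1\ge\dots\ge f_n$ and $F_s=f_1+\dots+f_s$, with $F_0=0$.

\begin{lemma}\label{lem:herf}
Let $Z:[0,1]\to[0,1)$ be continuous, concave and nonincreasing, with $Z(1)=0$. Then
\[
\sum_s\int_{F_{s-1}}^{F_s}\chi\big(Z(x)-Z(F_s)\big)\,dx\le H(f)\int_0^1\chi(Z(x))\,dx .
\]
\end{lemma}

\begin{proof}
We have $\chi(z)=z+\int_0^1\chi''(c)(z-c)^+dc$ with $\chi''>0$. So it suffices to prove the inequality with $(z-c)^+$ in place of $\chi(z)$, for each $c\ge0$.

First let $c=0$. Define $\omega(x)=x-F_{s-1}$ on $(F_{s-1},F_s]$, and let $k=-Z'$. The inequality reads $\int_0^1\omega(x)k(x)\,dx\le H(f)\int_0^1xk(x)\,dx$. Since $k$ is nonnegative and nondecreasing, it suffices to treat $k=\mathbf 1_{(t,1]}$. Both sides equal $H(f)/2$ at $t=0$, so we need $\int_0^t\omega\ge H(f)t^2/2$ for $t\in(0,1]$.

Let $tg_s$ be the length of $(F_{s-1},F_s]\cap(0,t]$, so that $\int_0^t\omega=t^2\sum_sg_s^2/2$. The partial sums of $g$ are $\min\{F_s/t,1\}\ge F_s$, and $f$ is decreasing. Summation by parts gives $\sum_sg_sf_s\ge H(f)$. The Cauchy--Schwarz inequality then gives $\sum_sg_s^2\ge H(f)$, as required.

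If $c\ge Z(0)$, both sides vanish. If $0<c<Z(0)$, choose $\eta\in(0,1)$ with $Z(\eta)=c$. By concavity, $Z$ falls by at most $c$ over any interval of length at most $1-\eta$. Hence $Z(\eta F_s)\le Z(F_s)+c$, and
\[
\int_{F_{s-1}}^{F_s}\big(Z(x)-Z(F_s)-c\big)^+dx\le\int_{\eta F_{s-1}}^{\eta F_s}\big(Z(x)-Z(\eta F_s)\big)\,dx .
\]
Apply the case $c=0$ to the function $x\mapsto Z(\eta x)-c$. It bounds the sum of the right sides by $H(f)\int_0^\eta(Z-c)=H(f)\int_0^1(Z-c)^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}(i)]
Let $Z(x)=1-p^*\phi(Q^*x)$. This function meets the conditions of Lemma~\ref{lem:herf}, and $u^*=\pi^*\int_0^1\chi(Z(x))\,dx$. By \eqref{eq:qbound}, the staircase of $\pi^*f$ has $Q_s\le Q^*F_s$ for all $s$. Therefore
\[
t\pi^*f_s\,\ell\big(tQ_{s-1}+(1-t)Q_s,\,Q_s\big)\le t\pi^*f_s\,\ell\big(Q^*(F_s-tf_s),\,Q^*F_s\big)=Z(F_s-tf_s)-Z(F_s).
\]
By \eqref{eq:block}, $e(Q_{s-1},Q_s)\le\pi^*\int_{F_{s-1}}^{F_s}\chi(Z(x)-Z(F_s))\,dx$. Summing and applying Lemma~\ref{lem:herf} gives $W(f)\le H(f)u^*$.

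For sharpness, let $\mu$ be uniform on $[L,L+1]$ with $L\ge1$. Revenue is concave, $p^*=L$ and $u^*=1/2$. In any outcome $\pi_s\ge Lf_s$, so $q_s\ge f_sL/(L+1)$. The density is one, so label $s$ has surplus at least $q_s^2/2$. Thus $W(f)\ge(L/(L+1))^2H(f)u^*$, and we let $L\to\infty$.
\end{proof}

\subsection{The Lower Bound}
\begin{proof}[Proof of Theorem~\ref{thm:bounds}(ii)]
Here $P$ is convex and strictly decreasing, with $P(1)=0$. Let $k>0$ be minus its left derivative, which is nonincreasing. Take a minimizing staircase, and write $Q=Q_n$, $W=W(f)$ and $\kappa=k(Q)$. Define $\omega(y)=y-Q_{s-1}$ on $(Q_{s-1},Q_s]$. Then
\[
W=\int_0^Q\omega(y)k(y)\,dy,\qquad \pi^*-QP(Q)=\int_0^Q(y-\omega(y))k(y)\,dy .
\]
The steps cut $(0,t]$ into at most $n$ pieces, so $\int_0^t\omega\ge t^2/(2n)$ for every $t\le Q$. Equivalently, $\int_0^t(y-\omega(y))\,dy\le(n-1)\int_0^t\omega$. Since $k$ is a positive mixture of indicators of initial intervals, and $k\ge\kappa$ on $(0,Q]$,
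\[
\pi^*-QP(Q)\le(n-1)W,\qquad \kappa Q^2\le2nW .
\]
Convexity gives $P(y)\ge P(Q)+\kappa(Q-y)$. Taking $y=1$ shows that $y_0=(P(Q)+\kappa Q)/(2\kappa)$ is at most $1/2$. Taking $y=y_0$ gives $\pi^*\ge y_0P(y_0)\ge(P(Q)+\kappa Q)^2/(4\kappa)$. So $P(Q)\le2\sqrt{\kappa\pi^*}-\kappa Q$, and hence $\pi^*-QP(Q)\ge(\sqrt{\pi^*}-Q\sqrt\kappa)^2$. Combining these bounds,
\[
\sqrt{\pi^*}\le Q\sqrt\kappa+\sqrt{(n-1)W}\le\big(\sqrt{2n}+\sqrt{n-1}\big)\sqrt W .
\]

For equality, let $D(v)=(1-v)^+$ and $f_s=1/n$. Put
\[
x=\frac{\sqrt{2n}}{2(\sqrt{2n}+\sqrt{n-1})},\qquad \pi_s=\frac xn\Big(1-\frac{sx}n\Big).
\]
These profits sum to $x-x^2(n+1)/(2n)=1/4$. The $i$ smallest of them sum to at least $\rho(i/n)=i^2/(4n^2)$ if and only if
\[
x\Big(1-x+\frac{(i-1)x}{2n}\Big)-\frac i{4n}\ge0 .
\]
The left side is affine in $i$, positive at $i=0$ and zero at $i=n$. So $\pi\in\mathcal C(f)$. By induction its staircase has $Q_s\le sx/n$. Therefore $W(f)\le x-x^2/2-1/4=x^2/(2n)$, which equals the lower bound.
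\end{proof}

The last lemma does not assume concave revenue.

\begin{lemma}\label{lem:convex}
If $D$ is convex on $(0,\infty)$, then $W(f)\ge\pi^*/(8n)$ for every covariate with $n$ labels.
\end{lemma}

\begin{proof}
In any outcome, let $g_s>0$ be minus the right derivative of $D$ at $p_s$. The density above $p_s$ is at most $g_s$, so label $s$ has surplus at least $q_s^2/(2g_s)$. Convexity also gives $\pi^*\ge R(p_s/2)\ge g_sp_s^2/4$. Hence $u\ge\sum_s\pi_s^2/(8\pi^*)\ge\pi^*/(8n)$, where the last step uses $\sum_s\pi_s\ge\pi^*$.
\end{proof}

\section{Proof of Theorem~\ref{thm:hard}}\label{app:hard}
\begin{proof}[Proof of part (i)]
An instance of \textsc{3-Partition} consists of $3K$ integers $a_s\in(B/4,B/2)$ with sum $KB$. It asks whether they can be split into $K$ groups, each with sum $B$. The problem is strongly NP-complete \citep{gj}.

Let $f_s=a_s/(KB)$, which exceeds $1/(4K)$. Take an integer $L\ge\max\{K^2,2K(B+1)\}$, and put mass $1/K$ on each of $L+1,\dots,L+K$. Since $(L+K)(K-1)/K<L+1$, the uniform price is $L+1$. It leaves consumer surplus $u_0=(K-1)/2$. Let $W_0$ be the value of $f$ in this market.

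If a partition exists, each label can be given a single valuation, so $W_0=0$. If none exists, then in any outcome the labels that share some price $L+i$ have total mass at least $(B+1)/(KB)$. Each of them sells to a fraction at least $(L+1)/(L+K)\ge1-\frac1{2(B+1)}$ of its consumers, since price $L+1$ would sell to all. So at least $(B+\frac12)/(KB)$ consumers buy at $L+i$. All but $1/K$ of them obtain a surplus of at least one. Hence $W_0\ge\gamma$, where $\gamma=1/(2KB)$. This proves the claim about $W(f)=0$.

Now fix $\theta$. We may assume $K\ge1+1/\theta$, since smaller instances can be solved directly. Let $\tau=(\theta u_0-\gamma)/(1-\theta)>0$ and $\delta=1/(16K)$, and require also that $L\ge8K\tau$. Move mass $\delta$ from $L+K$ up to $L+K+\tau/\delta$. Charging the new valuation earns at most $\delta(L+K)+\tau\le L/(4K)$, which is less than $f_s(L+1)$. So it is never an optimal price, and revenues at the other valuations are unaffected. Thus $W(f)=W_0+\tau$ and $u^*=u_0+\tau$.

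It follows that $W(f)\ge\theta u^*$ if and only if $W_0\ge\gamma$, that is, if and only if no partition exists. All numerators and denominators can be taken polynomial in $K$ and $B$.
\end{proof}

\begin{proof}[Proof of part (ii)]
Merge the labels with shares below $\varepsilon/2$ into bundles of mass below $\varepsilon$, so that all bundles but one have mass at least $\varepsilon/2$. The resulting covariate $f'$ has at most $2/\varepsilon+1$ labels. A bundle can be split into labels with identical conditional distributions, so $W(f)\le W(f')$.

Conversely, take a segmentation for $f$. Keep the unmerged labels as they are, and fill the bundles with the remaining consumers in order of valuation. A bundle's price is at least its lowest valuation, so its surplus is at most $\varepsilon$ times the range of its valuations. These ranges sum to at most $\bar v$. Hence $W(f')\le W(f)+\varepsilon\bar v$.

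For each of the at most $K^{2/\varepsilon+1}$ price vectors for $f'$, minimizing consumer surplus subject to the optimality of those prices is a linear program. The smallest of their values is $W(f')$. Finally, in the first market of part (i), $\bar v/\gamma$ is polynomial in $K$ and $B$. An algorithm polynomial in $1/\varepsilon$ would therefore solve \textsc{3-Partition} in pseudo-polynomial time, which would imply $\mathrm{P}=\mathrm{NP}$.
\end{proof}

\end{document}
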